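# Countable pracompactness in arbitrary products of topological groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that for every cardinal $\kappa\geq 1$ there is a topological group $G$ such that $G^\lambda$ is countably pracompact exactly when $\lambda<\kappa$. This settles the version of Comfort's question for countable pracompactness, and shows that the Ginsburg–Saks theorem has no analogue for this property at any cardinal. More generally, we realize every bounded, downward closed pattern of countably pracompact products of countably pracompact groups. We also construct a separable selectively pseudocompact group which is not countably pracompact, answering a question of Tomita and Trianon-Fraga. Finally, we construct a separable group all of whose powers are countably pracompact if and only if there is no $\omega$-Erdős cardinal.

## 1. Introduction

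All spaces below are Tychonoff. We write $[X]^{<\omega}$ for the set of finite subsets of $X$, and $\omega^*$ for the set of free ultrafilters on $\omega$. For $p\in\omega^*$, a point $x$ is the *$p$-limit* of a sequence $(x_n)$ if $\{n:x_n\in U\}\in p$ for every neighborhood $U$ of $x$ [2].

**Definition 1.1.** Let $X$ be a topological space.

1. A set $Z\subset X$ is *relatively countably compact* if every sequence in $Z$ has a $q$-limit in $X$ for some $q\in\omega^*$.
2. $X$ is *countably compact* if it is relatively countably compact in itself, and *countably pracompact* if it has a dense relatively countably compact subset.
3. $X$ is *selectively $p$-pseudocompact* if for every sequence $(U_n)$ of nonempty open sets there are $x_n\in U_n$ such that $(x_n)$ has a $p$-limit. If $p$ may depend on $(U_n)$, then $X$ is *selectively pseudocompact*.

We have
$$\text{countably compact}\Rightarrow\text{countably pracompact}\Rightarrow\text{selectively pseudocompact}\Rightarrow\text{pseudocompact}.$$
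Countable pracompactness is preserved by continuous images, and selective $p$-pseudocompactness by arbitrary products.

By the theorem of Comfort and Ross [4], products of pseudocompact groups are pseudocompact. Countable compactness is not productive in groups. Van Douwen [5] proved this under Martin's Axiom, and Hrušák, van Mill, Ramos-García and Shelah [9] proved it in ZFC; for recent developments see [13, 19]. Its failure in powers is limited by the following result.

**Theorem 1.2** (Ginsburg and Saks [7]). *If $X^{2^{\mathfrak c}}$ is countably compact, then so is every power of $X$.*

Comfort [3] asked whether every cardinal up to $2^{\mathfrak c}$ can be the exponent of the first power of a group which is not countably compact. Tomita [16] gave a consistent positive answer.

For the intermediate properties, García-Ferreira and Tomita [6] used CH to obtain groups with $G^k$ countably compact and $G^{k+1}$ not selectively pseudocompact. Bardyla, Ravsky and Zdomskyy [1] used Martin's Axiom to obtain a countably compact group whose square is not countably pracompact. Tomita and Trianon-Fraga [17] showed in ZFC that a selectively pseudocompact group need not be countably pracompact. That paper and its sequel [18] raise the following problems.

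**Question 1.3** ([18]). For which cardinals $\kappa$ is there a group $G$ such that $G^\lambda$ is countably pracompact for all $\lambda<\kappa$, but $G^\kappa$ is not?

**Question 1.4** ([18]). Is there a cardinal $\kappa$ such that, for groups, countable pracompactness of $G^\kappa$ implies that of all powers of $G$?

**Question 1.5** ([17]). Can a separable group be selectively pseudocompact without being countably pracompact?

In [18], the case $\kappa=\omega$ of Question 1.3 is obtained from $\mathfrak c$ incomparable selective ultrafilters. The cases $\kappa=\nu^+$, for $\omega\leq\nu\leq2^{\mathfrak c}$, are obtained from $2^{\mathfrak c}$ such ultrafilters.

We answer all three questions in ZFC. Every cardinal $\kappa\geq1$ occurs in Question 1.3, so the answer to Question 1.4 is negative. This follows from a more general fact, proved in Section 3: apart from passing to subproducts, there are no rules governing which products of countably pracompact groups are countably pracompact. In particular, every downward closed family of subsets of an index set which contains the singletons is the family of countably pracompact subproducts of some product of groups.

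In Section 4 we encode hereditary classes of countable structures in the powers of separable groups. This answers Question 1.5 positively. It also gives a separable group whose first power that is not countably pracompact occurs at the first $\omega$-Erdős cardinal, if there is one. In Section 5 we show that the first $\omega_1$-Erdős cardinal is an upper bound for all separable spaces.

Several ideas come from earlier work. We follow [17] in using Boolean groups topologized by a prepared family of homomorphisms, and in showing that a relatively countably compact set meets only finitely many summands. Free precompact Boolean groups over spaces of ultrafilters were used by Shakhmatov and Yañez [14]. Lemma 3.1 is a simple instance of Shelah's black box method [15], and Section 5 uses indiscernibles in the manner of Morley [12].

The set $[X]^{<\omega}$ is regarded as a vector space over $2=\{0,1\}$, with symmetric difference $\triangle$ as addition. We use the following theorem of M. Hall [8]: if a family of finite sets is such that any $n$ of them have at least $n$ elements in their union, then it has an injective choice function. Every linearly independent family in $[X]^{<\omega}$ satisfies this hypothesis.

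## 2. Auxiliary results

We identify each point of a set $E$ with its principal ultrafilter in $\beta E$, and call the other points of $\beta E$ *free*. A *weak P-point* is a free ultrafilter which has a countable member and is not an accumulation point of a countable set of free ultrafilters. Countably many distinct weak P-points have pairwise disjoint members.

Kunen [11] proved in ZFC that there are $2^{\mathfrak c}$ weak P-points on $\omega$. Each isomorphism class has at most $\mathfrak c$ members, so there are $2^{\mathfrak c}$ pairwise non-isomorphic ones. If $(e_n)$ is an injective sequence in $E$, then $q\text{-}\lim e_n\in\beta E$ is isomorphic to $q$, and is a weak P-point when $q$ is.

**Definition 2.1.** A *frame* is a triple $(E,\mathcal N,X)$ with the following properties.

1. $\mathcal N$ is a proper ideal on $E$ containing the finite sets. Its members are called *small*.
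2. Every infinite subset of $E$ has an infinite small subset.
3. For any countably many small sets there is a small set which contains each of them modulo a finite set.
4. $E\subset X\subset\beta E$, and every free point of $X$ is a weak P-point with a small member.

For $B\subset E$, define a homomorphism $\chi_B:[X]^{<\omega}\to2$ by
$$\chi_B(x)=|\{u\in x:B\in u\}|\pmod 2 .$$
Note that $\chi_{B\triangle B'}=\chi_B+\chi_{B'}$.

A sequence $(x_n)$ in $[X]^{<\omega}$ is *triangular* if there are pairwise disjoint sets $N_n$, with small union, such that for every $n$ we have $\chi_{N_n}(x_n)=1$ and $\bigcup_{m>n}N_m$ belongs to no point of $x_n$.

A family $\Phi\subset\mathcal P(E)$ is *rich* if:

- (R1) whenever $A\subset N\in\mathcal N$, there is $B\in\Phi$ with $B\cap N=A$;
- (R2) whenever $(x_n)$ is triangular, there is $B\in\Phi$ with $\chi_B(x_n)=1$ for all $n$.

**Lemma 2.2.** *Let $(E,\mathcal N,X)$ be a frame with $|\mathcal N|\leq\theta$ and $|X|^\omega\leq\theta$, and let $W_t\subset E$ for $t<\theta$. There are small sets $M_t$ such that $\{W_t\triangle M_t:t<\theta\}$ is rich.*

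*Proof.* There are at most $\theta$ instances of (R1) and (R2). Assign a different $t$ to each of them, and put $M_t=\emptyset$ for the unused indices.

For an instance of (R1), take $M_t=(W_t\cap N)\triangle A$.

For an instance of (R2), take $M_t=\bigcup_{m\in Y}N_m$ for a suitable $Y\subset\omega$. Whatever $Y$ is, we have
$$\chi_{M_t}(x_n)=\sum_{m\in Y,\ m\leq n}\chi_{N_m}(x_n).$$
Since $\chi_{N_n}(x_n)=1$, we can decide recursively whether $n\in Y$ so that $\chi_{W_t}(x_n)+\chi_{M_t}(x_n)=1$. ∎

For the rest of this section, fix a frame and a rich family $\Phi$. Let $G$ be $[X]^{<\omega}$ with the weakest topology making every $\chi_B$, $B\in\Phi$, continuous.

This is a Hausdorff group. Indeed, given $x\neq\emptyset$, choose a small $N$ belonging to all points of $x$, choose $A\subset N$ belonging to exactly one of them, and apply (R1).

We will often use the following immediate fact. If $e_n\in E$ and $u=q\text{-}\lim e_n$ belongs to $X$, then $\{u\}=q\text{-}\lim\{e_n\}$ in $G$.

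**Lemma 2.3.** *Let $Z\subset G$ be relatively countably compact.*

*(a) Every infinite subset of $E\cap\bigcup Z$ belongs to a free point of $X$.*

*(b) $\bigcup Z$ has only finitely many free points.*

*(c) The cardinalities of the elements of $Z$ are bounded by a natural number.*

*Proof.* In each case we assume the contrary and find a sequence $(z_n)$ in $Z$ such that, for every $w\in G$, a tail of $(z_n\triangle w)$ is triangular. By (R2), some $B\in\Phi$ then satisfies $\chi_B(z_n)\neq\chi_B(w)$ for almost all $n$. So $(z_n)$ has no $q$-limit for any $q$, a contradiction.

(a) Let $S\subset E\cap\bigcup Z$ be infinite and belong to no free point of $X$. Choose $z_n\in Z$ and $e_n\in(S\cap z_n)\setminus\bigcup_{m<n}z_m$. Pass to a subsequence for which $\{e_n:n\in\omega\}$ is small. Given $w$, discard an initial segment so that no $e_n$ is in $w$, and take $N_n=\{e_n\}$.

(b) Choose $z_n\in Z$ and free points $u_n\in z_n\setminus\bigcup_{m<n}z_m$. Given $w$, we may assume that no $u_n$ is in $w$. Choose pairwise disjoint small sets $A_u\in u$, for the free points $u$ of $w\cup\bigcup_nz_n$. Let $N$ be a small set containing each $A_{u_n}$ modulo a finite set, and put
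$$N_n=(A_{u_n}\cap N)\setminus(w\cup z_0\cup\dots\cup z_n).$$
The only point of $z_n\triangle w$ to which $N_n$ belongs is $u_n$. The set $\bigcup_{m>n}N_m$ contains no principal point of $z_n\triangle w$, and it misses $A_u$ for each free point $u$ of $z_n\triangle w$. So the sequence is triangular.

(c) By (b), we can choose $z_n\in Z$, all with the same free points, such that $z_n\setminus\bigcup_{m<n}z_m$ contains distinct principal points $e_{n,0},\dots,e_{n,n}$. Diagonalizing with Definition 2.1(2), we find an infinite $Y\subset\omega$ such that every row $R_j=\{e_{n,j}:n\in Y,\ n\geq j\}$ is small.

Given $w$, only finitely many free points occur in the sets $z_n\triangle w$. The rows are disjoint, so some $R_j$ belongs to none of these points. For large $n\in Y$, take $N_n=\{e_{n,j}\}$. ∎

The next lemma passes from limits of sums to limits of single summands.

**Lemma 2.4.** *Let $(z_n)$ be a sequence in a relatively countably compact subset of $G$, and let $e_n\in z_n\cap E$ be pairwise distinct. There are an infinite $Y\subset\omega$ and $r\in G$ such that, whenever $Y\in q\in\omega^*$ and $w=q\text{-}\lim z_n$ exists in $G$,*
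$$q\text{-}\lim e_n\in w\triangle r\subset X .$$

*Proof.* By Lemma 2.3 and the $\Delta$-system lemma for sets of bounded size, there are an infinite $Y$, a set $r\in G$ and $k\geq1$ such that
$$z_n=r\cup\{e_{n,1},\dots,e_{n,k}\}\qquad(n\in Y).$$
Here the $e_{n,j}$ are pairwise distinct principal points outside $r$, and $e_{n,1}=e_n$. Shrinking $Y$, we may assume that they form a small set.

Let $q$ and $w$ be as in the statement. The ultrafilters $v_j=q\text{-}\lim e_{n,j}$ are distinct. Choose a small $N$ which contains all $e_{n,j}$ and belongs to every point of $r\cup w$. By (R1), for each $A\subset N$ there is a continuous homomorphism agreeing with $\chi_A$ on $w$ and on all $z_n$, $n\in Y$. Hence
$$\chi_A(w\triangle r)=|\{j:A\in v_j\}|\pmod 2\qquad\text{for all }A\subset N.$$
All the ultrafilters in this equation contain $N$, so any one of them can be separated from the others by a subset of $N$. Thus $w\triangle r=\{v_1,\dots,v_k\}$. ∎

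In particular, **$G$ has no non-trivial convergent sequences**. An injective convergent sequence is relatively countably compact, so by Lemma 2.3(b) it has a subsequence to which Lemma 2.4 applies. The infinitely many ultrafilters $q\text{-}\lim e_n$, with $Y\in q$, would then all lie in one finite set.

We call $\Phi$ *independent* if, whenever $B_1,\dots,B_n\in\Phi$ are distinct, every intersection formed by choosing $B_k$ or $E\setminus B_k$ for each $k$ is nonempty.

**Lemma 2.5.** *Suppose that $\Phi$ is independent. For every small $N$ and $n\geq1$ there is a nonempty open $U\subset G^n$ with the following property. If $(x_1,\dots,x_n)\in U$ and $N$ belongs to every free point of $x_1\cup\dots\cup x_n$, then the sets $(x_j\cap E)\setminus N$ are linearly independent.*

*Proof.* Take distinct $e_1,\dots,e_n\in E\setminus N$. By (R1), choose $B_k\in\Phi$ with $B_k\cap(N\cup\{e_1,\dots,e_n\})=\{e_k\}$. Let $U$ consist of the tuples for which $\chi_{B_k}(x_j)=1$ exactly when $j=k$. It is nonempty by independence. For a tuple as in the statement, $\chi_{B_k}(x_j)=\chi_{B_k}((x_j\cap E)\setminus N)$, and the conclusion follows. ∎

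## 3. Groups with prescribed countably pracompact products

We begin with a combinatorial lemma.

**Lemma 3.1.** *Let $\mu>\omega$ be a strong limit cardinal of countable cofinality, and let $|D|=\theta=2^\mu$. There is a maximal almost disjoint family $\mathcal A$ of countably infinite subsets of $D$, partitioned into $\mathcal A_0$ and $\mathcal A_1$, with the following property.*

*Suppose that, for each $n$, $H_n$ is a set of $\mu$ pairwise disjoint ordered pairs of distinct elements of $D$. Then there are $(a_n,b_n)\in H_n$, with all entries distinct, such that $\{a_n:n\in\omega\}\in\mathcal A_0$ and $\{b_n:n\in\omega\}\in\mathcal A_1$.*

*Proof.* We have $\mu^\omega=\theta=\theta^\mu>\mathfrak c$. Enumerate the sequences $(H_n)$ in order type $\theta$ and treat them in turn.

Given $(H_n)$, assign to each $\sigma\in\mu^{n+1}$, $n\in\omega$, a pair from $H_n$, in such a way that all assigned pairs are disjoint. This can be done by a recursion of length $\mu$. For $\eta\in\mu^\omega$, let $S_\eta$ be the union of the pairs assigned to the initial segments of $\eta$. These $\theta$ sets are almost disjoint, so a fixed countable set has infinite intersection with at most $\mathfrak c$ of them.

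Fewer than $\theta$ countable sets have been chosen so far. Hence some $S_\eta$ is almost disjoint from all of them. Put the set of first entries along $\eta$ in $\mathcal A_0$, and the set of second entries in $\mathcal A_1$.

At the end, enlarge $\mathcal A_0$ so that $\mathcal A$ becomes maximal. ∎

Cardinal-valued functions will be compared pointwise.

**Theorem 3.2.** *Let $I$ be a nonempty set, and let $\Sigma$ be a set of cardinal-valued functions on $I$. Assume that for each $i\in I$ some $s\in\Sigma$ has $s(i)>0$. Then there are Boolean groups $G_i$, $i\in I$, without non-trivial convergent sequences, such that for every cardinal-valued function $m$ on $I$,*
$$\prod_{i\in I}G_i^{m(i)}\text{ is countably pracompact}\iff m\leq s\text{ for some }s\in\Sigma .$$
*All these products are selectively pseudocompact.*

*Proof.* Choose an uncountable strong limit cardinal $\mu$ of countable cofinality which exceeds $|I|$, $|\Sigma|$ and all the values $s(i)$. Put $\theta=2^\mu$ and $D=\Sigma\times\theta$. We call the elements of $D$ *nodes*. Take $\mathcal A_0,\mathcal A_1$ from Lemma 3.1, and fix non-isomorphic weak P-points $p_0,p_1\in\omega^*$.

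Let $P\subset\beta D$ consist of all ultrafilters $p_\varepsilon\text{-}\lim d_n$, where $\varepsilon\in2$ and $(d_n)$ is an injective sequence in a member of $\mathcal A_\varepsilon$. Since $\mathcal A$ is maximal almost disjoint:

- every infinite subset of $D$ belongs to a point of $P$;
- a point of $P$ containing a member of $\mathcal A_\varepsilon$ is isomorphic to $p_\varepsilon$.

For $i\in I$, put
$$E_i=\{(d,\xi):d=(s,\alpha)\in D,\ \xi<s(i)\}.$$
The point $((s,\alpha),\xi)$ has *node* $(s,\alpha)$ and *label* $(s,\xi)$. Declare a subset of $E_i$ small if it has size at most $\mu$.

Let $X_i$ consist of $E_i$ and the images of the points $u\in P$ under the maps $d\mapsto(d,\xi)$, whenever $\{s\}\times\theta\in u$ and $\xi<s(i)$. This defines a frame in which both $X_i$ and the ideal of small sets have size $\theta$. Each free point of $X_i$ concentrates on a single label.

Fix an independent family $\{\Omega_{i,\xi,t}:i\in I,\ \xi<\mu,\ t<\theta\}$ of subsets of $\theta$, all of whose finite intersections of members and complements have size $\theta$. Apply Lemma 2.2 to the sets
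$$W^i_t=\{((s,\alpha),\xi)\in E_i:\alpha\in\Omega_{i,\xi,t}\}.$$
We obtain rich families $\Phi_i=\{B^i_t:t<\theta\}$, and we let $G_i$ be the corresponding groups. As the modifications were small, the following holds.

$(*)$ Fix $s\in\Sigma$ and finitely many distinct triples $(i,\xi,t)$ with $\xi<s(i)$. Any assignment of truth values to the statements $((s,\alpha),\xi)\in B^i_t$ is realized by $\theta$ many $\alpha$.

In particular, each $\Phi_i$ is independent.

**Claim 1.** *Each $G_i$ is selectively $p_0$-pseudocompact.*

*Proof of the claim.* Fix $s$ with $s(i)>0$, and let $U_n\subset G_i$ be nonempty open sets. By $(*)$, for each $n$ there are $\theta$ nodes $d\in\{s\}\times\theta$ with $\{(d,0)\}\in U_n$. Form $H_n$ from such nodes, and take $(a_n,b_n)$ from Lemma 3.1. Then $p_0\text{-}\lim a_n\in P$, so the points $\{(a_n,0)\}\in U_n$ have a $p_0$-limit. ∎

This proves the last assertion of the theorem.

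**Claim 2.** *If $m\leq s\in\Sigma$, then $\prod_iG_i^{m(i)}$ is countably pracompact.*

*Proof of the claim.* For $d\in\{s\}\times\theta$, define $z_d$ by
$$z_d(i,\xi)=\{(d,\xi)\}\qquad(i\in I,\ \xi<m(i)).$$
These points form a dense set by $(*)$. If $(d_n)$ is an injective sequence in $\{s\}\times\theta$, then $q\text{-}\lim d_n\in P$ for some $q\in\omega^*$. Every coordinate of $(z_{d_n})$ then has a $q$-limit. So the dense set is relatively countably compact. ∎

For the converse, suppose that $m\neq0$ and that $Z$ is dense and relatively countably compact in $\prod_iG_i^{m(i)}$. Write this product as $\prod_{j\in J}G_{i(j)}$, and let $Z_j$ be the $j$-th projection of $Z$.

Let $\Lambda_j$ be the set of labels of the principal points of $\bigcup Z_j$. It is finite by Lemma 2.3(a), since a set of points with pairwise distinct labels belongs to no free point of $X_{i(j)}$.

For $z\in Z$ and finite $F\subset J$, let $c_F(z)$ be the set of nodes of the principal points of the sets $z(j)$, $j\in F$.

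**Claim 3.** *For each finite $F\subset J$ there is $C\subset D$ with $|C|\leq\mu$ such that $|c_F(z)\setminus C|\leq1$ for all $z\in Z$.*

*Proof of the claim.* Otherwise we can recursively choose $\mu$ pairwise disjoint pairs of distinct nodes, each contained in some $c_F(z)$. By Lemma 3.1, there are $z_n\in Z$ and $a_n,b_n\in c_F(z_n)$, with all these nodes distinct, such that $\{a_n:n\in\omega\}\in\mathcal A_0$ and $\{b_n:n\in\omega\}\in\mathcal A_1$.

Only finitely many coordinates and labels are involved. So, for $n$ in an infinite set, we have
$$(a_n,\xi)\in z_n(j)\quad\text{and}\quad(b_n,\xi')\in z_n(j'),$$
with fixed coordinates $j,j'$ and fixed labels.

Shrink this infinite set by two applications of Lemma 2.4, and take $q$ containing it such that $(z_n)$ has a $q$-limit. Then $q\text{-}\lim a_n$ and $q\text{-}\lim b_n$ both belong to $P$. The first is isomorphic to $p_0$ and the second to $p_1$. But both are isomorphic to $q$, a contradiction. ∎

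Put $\Lambda_{j,s}=\{\xi:(s,\xi)\in\Lambda_j\}$, a finite subset of $s(i(j))$. Say that $s$ *suits* a finite set $F\subset J$ if, for each $i$, the family $(\Lambda_{j,s}:j\in F,\ i(j)=i)$ has an injective choice function.

**Claim 4.** *Every nonempty finite $F\subset J$ is suited by some $s\in\Sigma$.*

*Proof of the claim.* Take $C$ from Claim 3. By Lemma 2.3(b), for each $i$ there is a small $N_i\subset E_i$ which contains all points with node in $C$ and belongs to all free points of $\bigcup Z_j$, for $j\in F$ with $i(j)=i$.

By Lemma 2.5 and the density of $Z$, there is $z\in Z$ such that, for each $i$, the sets
$$(z(j)\cap E_i)\setminus N_i\qquad(j\in F,\ i(j)=i)$$
are linearly independent. By Claim 3, all points of all these sets have the same node $(s,\alpha)$. So the set corresponding to $j$ is contained in $\{(s,\alpha)\}\times\Lambda_{j,s}$. Hall's theorem shows that $s$ suits $F$. ∎

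Fix $j_0\in J$. Only finitely many $s$ suit $\{j_0\}$, and a function which suits a set also suits its subsets. By Claim 4, one $s$ must therefore suit every finite subset of $J$.

By Hall's theorem, for each $i$ the entire family $(\Lambda_{j,s}:i(j)=i)$ has an injective choice function. Thus $m(i)\leq s(i)$ for all $i$. ∎

**Corollary 3.3.** *For every cardinal $\kappa\geq2$ there is a Boolean group $G$, with all powers selectively pseudocompact, such that $G^\lambda$ is countably pracompact if and only if $\lambda<\kappa$.*

*Proof.* Let $I$ be a singleton and let $\Sigma$ consist of the cardinals below $\kappa$. ∎

The case $\kappa=1$ is given by Corollary 4.3 below.

**Corollary 3.4.** *Let $\mathcal I$ be a family of subsets of a nonempty set $I$. There are countably pracompact groups $G_i$ such that*
$$\mathcal I=\Big\{J\subset I:\prod_{i\in J}G_i\text{ is countably pracompact}\Big\}$$
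*if and only if $\mathcal I$ contains the singletons and is closed under subsets.*

*Proof.* Necessity follows by taking projections. For sufficiency, let $\Sigma$ consist of the characteristic functions of the members of $\mathcal I$. ∎

## 4. Separable groups whose powers encode a class of structures

**Definition 4.1.** A *structure* on a nonempty set $S$ is a function from the nonempty finite injective sequences in $S$ to $2$. Substructures are obtained by restriction, and embeddings are injections preserving the function.

A *hereditary class* is a class $\mathcal C$ of at most countable structures which is closed under isomorphisms and substructures. It *realizes* a cardinal $\lambda\geq1$ if there is a structure on $\lambda$ all of whose at most countable substructures belong to $\mathcal C$.

**Theorem 4.2.** *For every hereditary class $\mathcal C$ there is a separable Boolean group $G$ of size $\mathfrak c$, without non-trivial convergent sequences and with all powers selectively pseudocompact, such that for every $\lambda\geq1$,*
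$$G^\lambda\text{ is countably pracompact}\iff\mathcal C\text{ realizes }\lambda .$$

*Proof.* Let $\mathcal S$ be the countable set of structures on the sets $k=\{0,\dots,k-1\}$, $k\geq1$. Add a symbol $*$, and put
$$D=(\mathcal S\cup\{*\})\times\omega\times\omega .$$
A *node* $d=(\sigma,r,m)\in D$ has *kind* $\sigma(d)=\sigma$ and lies in the *column* $\{\sigma\}\times\{r\}\times\omega$. Let $k(d)$ be the size of $\sigma(d)$, with $k(d)=1$ for nodes of kind $*$. Put
$$E=\{(d,l):d\in D,\ l<k(d)\}.$$

A set of nodes is *small* if it has asymptotic density zero in every column. A subset of $E$ is small if its set of nodes is small.

Conditions (1) and (2) of Definition 2.1 are clear. For (3), let $C_n$ be small sets of nodes, and enumerate the columns. In the $j$-th column choose a set of density zero which contains the traces of $C_0,\dots,C_j$ and almost contains the trace of every $C_n$. The union of the chosen sets is as required.

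A *task* $\tau=(\mathfrak M,(d_n,e_n)_{n\in\omega})$ consists of:

- a structure $\mathfrak M\in\mathcal C$ on a subset of $\omega$;
- distinct nodes $d_n$, with kinds in $\mathcal S$, which form a small set;
- embeddings $e_n:\sigma(d_n)\to\mathfrak M$.

There are at most $\mathfrak c$ tasks. Assign to them pairwise non-isomorphic weak P-points $p_\tau\in\omega^*$. Whenever $a\in\mathfrak M$ is in the range of $e_n$ for $p_\tau$-almost all $n$, define
$$u_{\tau,a}=p_\tau\text{-}\lim\,(d_n,e_n^{-1}(a))\in\beta E .$$
This ultrafilter is isomorphic to $p_\tau$, and its projection to $\beta D$ is $p_\tau\text{-}\lim d_n$.

Fix also a weak P-point $p\in\omega^*$. Let $X$ consist of:

- the points of $E$;
- all the points $u_{\tau,a}$;
- all the points $p\text{-}\lim(d_n,0)$, where the $d_n$ are nodes of kind $*$ in pairwise distinct columns.

We have defined a frame with $|X|=|\mathcal N|=\mathfrak c$.

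Let $\{\Omega_{l,t}:l<\omega,\ t<\mathfrak c\}$ be an independent family on $\omega$, with all finite intersections of members and complements infinite. Apply Lemma 2.2 to
$$W_t=\{((\sigma,r,m),l)\in E:r\in\Omega_{l,t}\}.$$
We obtain a rich family $\Phi=\{B_t:t<\mathfrak c\}$ and the corresponding group $G$. Finitely many small sets cannot cover a column, so the following holds.

$(**)$ Fix a kind $\sigma$ and finitely many distinct pairs $(l,t)$, with $l$ less than the size of $\sigma$. Any assignment of truth values to the statements $(d,l)\in B_t$ is realized by nodes $d$ of kind $\sigma$ in infinitely many columns.

Thus $\Phi$ is independent. Moreover, every nonempty open subset of $G$ contains points $\{(d,0)\}$ with $d$ of kind $*$, from infinitely many columns. It follows that $G$ is separable and selectively $p$-pseudocompact.

**Claim 5.** *If $\mathcal C$ realizes $\lambda$, then $G^\lambda$ is countably pracompact.*

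*Proof of the claim.* Let the structure $f$ on $\lambda$ be a witness. For a node $d$ with kind in $\mathcal S$ and an embedding $e:\sigma(d)\to(\lambda,f)$, define $z_{d,e}\in G^\lambda$ by
$$z_{d,e}(e(l))=\{(d,l)\}\qquad(l<k(d)),$$
with all other coordinates equal to $\emptyset$. Every finite substructure of $(\lambda,f)$ is isomorphic to a member of $\mathcal S$, so these points form a dense set by $(**)$.

Consider a sequence $(z_{d_n,e_n})$. If $d_n$ is constant on an infinite set, then each coordinate takes only finitely many values there. The sequence then has a limit along any free ultrafilter containing that set.

Otherwise we may assume that the $d_n$ are distinct and form a small set. The union of the ranges of the $e_n$ carries a structure in $\mathcal C$. After identifying this union with a subset of $\omega$, we have a task $\tau$. In each coordinate $a$, the sequence has $p_\tau$-limit $\{u_{\tau,a}\}$ or $\emptyset$. ∎

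Conversely, let $Z$ be dense and relatively countably compact in $G^\lambda$, with projections $Z_i$.

An infinite subset of a column of kind $*$, regarded as a subset of $E$, belongs to no free point of $X$. By Lemma 2.3(a), the principal points of $\bigcup Z_i$ whose nodes have kind $*$ therefore form a small set.

For finite $F\subset\lambda$, let $c_F(z)$ be the set of nodes with kind in $\mathcal S$ of the principal points of the sets $z(i)$, $i\in F$.

**Claim 6.** *For each finite $F\subset\lambda$ there is a finite $C_F\subset D$ such that $|c_F(z)\setminus C_F|\leq1$ for all $z\in Z$.*

*Proof of the claim.* Otherwise there are $z_n\in Z$, fixed $i,i'\in F$, and points
$$(a_n,l_n)\in z_n(i),\qquad(b_n,l'_n)\in z_n(i'),$$
such that all the nodes $a_n,b_n$ are distinct and have kinds in $\mathcal S$.

By Lemma 2.4 there is $q\in\omega^*$ for which both sequences of points have their $q$-limits in $X$. These limits have the form $u_{\tau,a}$ and $u_{\tau',a'}$. Both are isomorphic to $q$, so $\tau=\tau'$. Their projections to $\beta D$ are therefore equal, that is, $q\text{-}\lim a_n=q\text{-}\lim b_n$. This is impossible, since the two sequences have disjoint ranges. ∎

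We now extract a structure from $Z$. Let $F\subset\lambda$ be finite and nonempty, and let $C\subset D$ be finite. Choose a small set $N$ which

- contains every point with node in $C\cup C_F$;
- contains every principal point of $\bigcup Z_i$, $i\in F$, whose node has kind $*$;
- belongs to every free point of $\bigcup Z_i$, $i\in F$.

By Lemma 2.5 there is $z\in Z$ for which the sets $(z(i)\cap E)\setminus N$, $i\in F$, are linearly independent. By Claim 6, all their points have the same node $d$. This node lies outside $C$ and has kind in $\mathcal S$.

Hall's theorem gives distinct $l_i<k(d)$ with $(d,l_i)\in z(i)$ for $i\in F$. Pulling back $\sigma(d)$ along $i\mapsto l_i$, we obtain a structure $f_{F,C}$ on $F$.

Take an ultrafilter on the set of pairs $(F,C)$ which contains all final segments of the inclusion order. Let $f$ be the pointwise limit of the $f_{F,C}$ along it. This is a structure on $\lambda$.

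**Claim 7.** *Every at most countable substructure of $(\lambda,f)$ belongs to $\mathcal C$.*

*Proof of the claim.* Write its domain as $S=\bigcup_nS_n$, with the $S_n$ finite, nonempty and nondecreasing. By the definition of $f$, we can recursively choose $z_n\in Z$, distinct nodes $d_n$ with kinds in $\mathcal S$, and embeddings $i\mapsto l_{n,i}$ of $f|S_n$ into $\sigma(d_n)$, such that
$$(d_n,l_{n,i})\in z_n(i)\qquad(i\in S_n).$$

Apply Lemma 2.4 successively to the coordinates $i\in S$, and take an infinite set almost contained in all the resulting sets. Choose $q\in\omega^*$ containing it such that $(z_n)$ has a $q$-limit. Then, for every $i\in S$,
$$v_i=q\text{-}\lim(d_n,l_{n,i})\in X .$$
All the $v_i$ are isomorphic to $q$. Hence there is a single task $\tau=(\mathfrak M,(d'_m,e_m)_{m\in\omega})$ such that $v_i=u_{\tau,a_i}$, for suitable $a_i\in\mathfrak M$.

The ultrafilter $v_i$ contains the set of points $(d'_m,e_m^{-1}(a_i))$. So, for $q$-almost all $n$, there is $m$ such that
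$$d_n=d'_m\quad\text{and}\quad e_m(l_{n,i})=a_i .$$
The index $m$ is determined by $n$, because the $d'_m$ are distinct.

Given a finite $F\subset S$, choose $n$ with $F\subset S_n$ for which these equations hold for all $i\in F$. On $F$, the map $i\mapsto a_i$ is then the composition of the embeddings $i\mapsto l_{n,i}$ and $e_m$. Thus $i\mapsto a_i$ embeds $f|S$ into $\mathfrak M$, and $f|S\in\mathcal C$. ∎

Therefore $\mathcal C$ realizes $\lambda$. ∎

Taking $\mathcal C=\emptyset$, we answer Question 1.5.

**Corollary 4.3.** *There is a separable Boolean group which is not countably pracompact, although all its powers are selectively pseudocompact.*

Recall that $\lambda\to(\alpha)^{<\omega}_\gamma$ means that every $g:[\lambda]^{<\omega}\to\gamma$ has a *homogeneous* set $H$ of order type $\alpha$, that is, $g$ is constant on $[H]^n$ for each $n$. The least $\lambda$ with $\lambda\to(\alpha)^{<\omega}_2$, if one exists, is the *$\alpha$-Erdős cardinal* $\kappa(\alpha)$.

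**Corollary 4.4.** *There is a separable Boolean group $G$ of size $\mathfrak c$ such that $G^\lambda$ is countably pracompact if and only if $\lambda\not\to(\omega)^{<\omega}_2$. In particular, all powers of $G$ are countably pracompact if and only if there is no $\omega$-Erdős cardinal.*

*Proof.* A structure whose value on a sequence depends only on its range is a coloring of the nonempty finite sets. Let $\mathcal C$ consist of the at most countable such structures which have no infinite homogeneous set. Every infinite homogeneous set has a countably infinite subset. So $\mathcal C$ realizes $\lambda$ exactly when $\lambda\not\to(\omega)^{<\omega}_2$. ∎

## 5. A bound for separable spaces, from an $\omega_1$-Erdős cardinal

If $\kappa(\omega_1)$ exists, then it is inaccessible and satisfies $\kappa(\omega_1)\to(\omega_1)^{<\omega}_\gamma$ for every $\gamma<\kappa(\omega_1)$; see [10, §7].

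**Theorem 5.1.** *Suppose that $\kappa=\kappa(\omega_1)$ exists, and let $X$ be a space with $|X|<\kappa$. If $X^\kappa$ is countably pracompact, then so is every power of $X$.*

*Proof.* Let $Z\subset X^\kappa$ be dense and relatively countably compact. For each increasing $t\in\kappa^n$ and each $n$-tuple $U$ of nonempty open subsets of $X$, choose $z_{t,U}\in Z$ with $z_{t,U}(t_k)\in U_k$ for all $k<n$.

Color $t$ by the function
$$U\longmapsto(z_{t,U}(t_k))_{k<n}.$$
There are fewer than $\kappa$ colors, so there is a homogeneous set $H$ of order type $\omega_1$. Thus $z_{t,U}(t_k)=x_{U,k}$ does not depend on $t$, as long as $t$ is taken from $H$.

Fix a cardinal $\lambda$ and a point $x\in X$. For increasing $t\in\lambda^n$, let $y_{t,U}\in X^\lambda$ have value $x_{U,k}$ at $t_k$ and value $x$ elsewhere. These points form a dense set.

Consider a sequence $(y_{t^m,U^m})_m$. The set $S$ of entries of the tuples $t^m$ is a countable set of ordinals, so there is an order embedding $e:S\to H$. Choose $q\in\omega^*$ such that $(z_{e(t^m),U^m})_m$ has a $q$-limit, and let $i<\lambda$.

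- If $i$ occurs in $t^m$ for $q$-almost all $m$, then $y_{t^m,U^m}(i)=z_{e(t^m),U^m}(e(i))$ for those $m$.
- Otherwise, $y_{t^m,U^m}(i)=x$ for $q$-almost all $m$.

In either case the $i$-th coordinate has a $q$-limit. So the dense set is relatively countably compact. ∎

Separable groups have size at most $2^{\mathfrak c}$, so their isomorphism types form a set. Consequently there is a least cardinal $\kappa_{\mathrm{sep}}$ such that, for every separable group $G$, countable pracompactness of $G^{\kappa_{\mathrm{sep}}}$ implies that of all powers of $G$. Corollary 4.4 and Theorem 5.1 give the following.

**Corollary 5.2.** *If $\kappa(\omega)$ exists, then $\kappa_{\mathrm{sep}}\geq\kappa(\omega)$. If $\kappa(\omega_1)$ exists, then $\kappa(\omega)\leq\kappa_{\mathrm{sep}}\leq\kappa(\omega_1)$.*

## 6. Some remarks and questions

None of the groups constructed here is countably compact, by Lemma 2.3(c). Our results therefore do not decide Comfort's original question about countable compactness.

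If $G^\omega$ is countably compact, then every $\Sigma$-product of copies of $G$ is countably compact and dense in the corresponding power. All powers of $G$ are then countably pracompact. So the most countable compactness one could add to Corollary 3.3 is that of finite powers.

**Question 6.1.** For every infinite $\kappa$, is there in ZFC a group $G$ with all finite powers countably compact, such that $G^\lambda$ is countably pracompact exactly when $\lambda<\kappa$?

We have not determined $\kappa_{\mathrm{sep}}$ exactly.

**Question 6.2.** Is $\kappa_{\mathrm{sep}}$ the least cardinal $\lambda$ such that every hereditary class which realizes $\lambda$ realizes all nonzero cardinals?

Theorem 4.2 shows that $\kappa_{\mathrm{sep}}$ is at least this cardinal.

## References

[1] S. Bardyla, A. Ravsky and L. Zdomskyy, *A countably compact topological group with the non-countably pracompact square*, arXiv:2003.03142.

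[2] A. R. Bernstein, *A new kind of compactness for topological spaces*, Fund. Math. 66 (1970), 185–193.

[3] W. W. Comfort, *Problems on topological groups and other homogeneous spaces*, in Open Problems in Topology, North-Holland, 1990.

[4] W. W. Comfort and K. A. Ross, *Pseudocompactness and uniform continuity in topological groups*, Pacific J. Math. 16 (1966), 483–496.

[5] E. K. van Douwen, *The product of two countably compact topological groups*, Trans. Amer. Math. Soc. 262 (1980), 417–427.

[6] S. García-Ferreira and A. H. Tomita, *Finite powers of selectively pseudocompact groups*, arXiv:1706.04911.

[7] J. Ginsburg and V. Saks, *Some applications of ultrafilters in topology*, Pacific J. Math. 57 (1975), 403–418.

[8] M. Hall, *Distinct representatives of subsets*, Bull. Amer. Math. Soc. 54 (1948), 922–926.

[9] M. Hrušák, J. van Mill, U. A. Ramos-García and S. Shelah, *Countably compact groups without non-trivial convergent sequences*, Trans. Amer. Math. Soc. 374 (2021), 1277–1296.

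[10] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.

[11] K. Kunen, *Weak P-points in $\mathbb N^*$*, Colloq. Math. Soc. János Bolyai 23 (1980), 741–749.

[12] M. Morley, *Omitting classes of elements*, in The Theory of Models, North-Holland, 1965, 265–273.

[13] V. O. Rodrigues, P. J. Szeptycki and A. H. Tomita, *Countable compactness in powers of topological groups and Ramsey theoretic variations of compactness*, arXiv:2608.08943.

[14] D. Shakhmatov and V. H. Yañez, *Selectively pseudocompact groups without non-trivial convergent sequences*, arXiv:1704.07740.

[15] S. Shelah, *Black boxes*, arXiv:0812.0656.

[16] A. H. Tomita, *A solution to Comfort's question on the countable compactness of powers of a topological group*, Fund. Math. 186 (2005), 1–24.

[17] A. H. Tomita and J. Trianon-Fraga, *Some pseudocompact-like properties in certain topological groups*, arXiv:2108.13505.

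[18] A. H. Tomita and J. Trianon-Fraga, *On powers of countably pracompact groups*, arXiv:2211.14598.

[19] J. Trianon Fraga and V. O. Rodrigues, *The Wallace problem and countably compact torsion-free Abelian groups in ZFC*, arXiv:2608.17317.
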